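\documentclass{article}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Separability properties of graphs of polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
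We consider finite graphs of virtually polycyclic groups whose edge groups are virtually subnormal in the adjacent vertex groups. This class includes the higher-rank generalized Baumslag--Solitar groups and all finite graphs of finitely generated virtually nilpotent groups. We determine when the fundamental group is residually finite and when it is cyclic subgroup separable, and we prove that both properties are decidable. We also show that the criterion for residual finiteness fails for arbitrary edge groups.
\end{abstract}

\section{Introduction and statement of results}

A subgroup of a group $G$ is \emph{separable} if it is closed in the profinite topology, that is, in the group topology for which the finite-index normal subgroups form a basis at the identity. One calls $G$ \emph{residually finite} if the trivial subgroup is separable, and \emph{cyclic subgroup separable} if all cyclic subgroups are. As the Baumslag--Solitar group $BS(2,3)$ shows, a graph of groups inherits neither property from its vertex groups. For a given class of vertex groups one would therefore like a criterion, and ideally an algorithm. Earlier work on this problem goes in two directions.

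In the first, the edge groups have finite index. A \emph{rank $n$ GBS group} is the fundamental group of a finite graph of groups whose vertex and edge groups are all $\Z^n$. Lopez de Gamiz Zearra and Shepherd \cite[Theorem 3.1]{LS} proved that such a group is residually finite exactly when it is an ascending HNN extension of $\Z^n$ or is virtually $\Z^n$-by-free. They also determined which of these groups are cyclic subgroup separable \cite[Theorem 1.1]{LS}. Caprace, Kropholler, Reid and Wesolek \cite{CKRW} have a dichotomy of the same kind for residually finite graphs of soluble groups whose edge groups have full Hirsch length. Ascending HNN extensions of virtually polycyclic groups are residually finite by Hsu and Wise \cite{HW}.

In the second direction, edge groups of infinite index are allowed, but the vertex groups are abelian or nilpotent. Raptis, Talelli and Varsos \cite{RTV} characterized residual finiteness for graphs of finitely generated torsion-free nilpotent groups with proper edge groups, in terms of extending the edge maps to finite-index overgroups. For vertex groups $\Z^2$ and edge groups $\Z$, Hoda, Wise and Woodhouse \cite{HWW} showed that residual finiteness is equivalent to being virtually primitive, and gave an algorithm when there is one vertex.

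Here we treat both directions at once. Call a subgroup $E\le P$ \emph{virtually subnormal} if some finite-index subgroup of $E$ is subnormal in $P$. Subgroups of finite index and normal subgroups are virtually subnormal, and so is \emph{every} subgroup of a virtually nilpotent group. In Theorems \ref{A}, \ref{B} and \ref{D}, $G$ is the fundamental group of a finite graph of virtually polycyclic groups in which each edge group is virtually subnormal at both of its ends.

We first adjust the splitting. Collapse edges until the graph of groups is reduced. A loop is \emph{strictly ascending} if exactly one of its two edge maps is onto. At each vertex that carries such a loop, absorb one of them into the vertex group, which becomes an ascending HNN extension. We call the result a \emph{non-ascending form} of the splitting. We write $\Fitt$ for the Fitting subgroup, and call $R\le\Lambda$ \emph{isolated} if $x\in\Lambda$, $n\geq1$ and $x^n\in R$ imply $x\in R$. In Section \ref{sec:rf} we show:

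\begin{thm}\label{A}
Take the splitting of $G$ in non-ascending form. Then $G$ is residually finite if and only if the vertex groups have normal subgroups $\Lambda_v\triangleleft G_v$ such that
\begin{itemize}
\item $\Lambda_v$ is a torsion-free subgroup of finite index in $\Fitt(G_v)$; and
\item for each edge $e$ with ends $v,w$, the groups $\Lambda_v$ and $\Lambda_w$ cut out the same subgroup of $G_e$, and this subgroup is isolated in both of them.
\end{itemize}
\end{thm}

The dichotomy of \cite{LS} is a special case (Remark \ref{rem:gbs}). For torsion-free nilpotent vertex groups and proper edge groups, the theorem is a counterpart of the criterion in \cite{RTV}, with subgroups in place of overgroups. In general, its point is that only the Fitting subgroups can obstruct residual finiteness.

Section \ref{sec:css} concerns cyclic subgroups. Let $\ff_v$ be the rational Mal'cev Lie algebra of $\Fitt(G_v)$. An edge $e$ with ends $v,w$ determines a common subalgebra $\ff_e$ of $\ff_v$ and $\ff_w$.

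\begin{thm}\label{B}
Take the splitting of $G$ in non-ascending form. Then $G$ is cyclic subgroup separable if and only if it is residually finite and, for every prime $p$, the $\Q$-vector spaces $\ff_v$ carry $G_v$-invariant $p$-adic norms that agree on the subspaces $\ff_e$.
\end{thm}

For a single vertex this gives the following extension of \cite[Theorem 1.1]{LS}, which is the case $P=\Z^n$.

\begin{cor}\label{C}
Let $\varphi$ be an injective endomorphism of a virtually polycyclic group $P$, and let $f\in\Z[x]$ be the characteristic polynomial of the map that it induces on the Lie algebra of $\Fitt(P)$. Then $P*_\varphi$ is cyclic subgroup separable if and only if no monic irreducible factor of $f$ is congruent to a power of $x$ modulo a prime.
\end{cor}

Theorem \ref{A} gives no bound on the index of $\Lambda_v$, so it does not by itself yield an algorithm. In Section \ref{sec:alg} we reduce both criteria to first-order questions about the fields $\Q_p$.

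\begin{thm}\label{D}
There are algorithms which, given finite presentations of the vertex and edge groups together with the edge maps, decide whether $G$ is residually finite and whether $G$ is cyclic subgroup separable. In particular, both properties are decidable for all finite graphs of finitely generated virtually nilpotent groups.
\end{thm}

It is natural to ask whether the hypothesis on the edge groups can be dropped. In Section \ref{sec:ex} we show that Theorem \ref{A} becomes false when a single cyclic edge group fails to be virtually subnormal at one end. For each $A\in\GL(n,\Z)$ with $n\ge2$, we construct a graph of polycyclic groups whose fundamental group is residually finite if and only if $A^m\equiv I \pmod m$ for some $m>1$. We do not know whether this arithmetic condition is decidable, so we leave open whether Theorem \ref{D} holds for arbitrary edge groups. Subgroup separability is not treated here.

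\tableofcontents

\section{Preliminaries}

\subsection{Bass--Serre theory and compatible families}

Let $G$ be the fundamental group of a finite graph of groups. Except in Section \ref{sec:alg}, vertices and edges belong to the Bass--Serre tree, so an edge $e=[v,w]$ has stabilizer $G_e=G_v\cap G_w$. Unless stated otherwise, subgroups of $G$ carry the topology induced by the profinite topology of $G$.

A \emph{family} consists of subgroups $N_v\le G_v$ with $N_{gv}=gN_vg^{-1}$ for all $g\in G$. This is the same as a choice of a normal subgroup in each vertex group of the finite graph. The family is \emph{compatible} if $N_v\cap G_e=N_w\cap G_e$ for each edge $e=[v,w]$, and we then call this intersection $N_e$. The next lemma is a form of the classical method of Baumslag \cite{Ba} and Hempel \cite{He}.

\begin{lem}\label{lem:standard}
\begin{enumerate}
\item If $(K_v)$ is a compatible family and each $K_v$ has finite index in $G_v$, then $K_v$ is open in $G_v$.
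\item Suppose that, for every $v$, the trivial subgroup and the incident edge groups are closed in $G_v$. Then $G$ is residually finite, each $G_v$ is closed in $G$, and each hyperbolic element has infinite order in some finitely generated virtually free quotient of $G$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The groups $G_v/K_v$ and $G_e/K_e$ form a finite graph of finite groups. Its fundamental group $Q$ is a virtually free quotient of $G$. The preimage of a free normal subgroup of finite index in $Q$ meets $G_v$ in $K_v$.

(2) That a given word is reduced, or cyclically reduced, is expressed by finitely many conditions $x\notin G_e$ or $x\neq1$ with $x\in G_v$. By hypothesis, these persist modulo some finite-index normal subgroup $G^*\triangleleft G$. Hence they persist in the quotient $Q$ associated to the family $K_v=G^*\cap G_v$. We can thus arrange that a given nontrivial element stays nontrivial in $Q$, that a given element outside $G_v$ stays outside the finite group $G_v/K_v$, or that a given hyperbolic element stays hyperbolic. Since $Q$ is residually finite, the lemma follows.
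\end{proof}

\subsection{Nilpotent groups}

We refer to \cite{LR,Se} for background. A soluble group is \emph{minimax} if it has a finite series with cyclic or quasicyclic factors. Such a group has finite rank. If it is torsion then it is a \v{C}ernikov group, so it is finite whenever it has finite exponent or is residually finite.

Let $X$ be a nilpotent minimax group. We write $L(X)$ for the rational Lie algebra of the Mal'cev completion of $X$ modulo torsion. This construction is functorial. The map $\log\colon X\to L(X)$ is a homomorphism for the Baker--Campbell--Hausdorff product $*$, and every vector has a nonzero integer multiple in $\log X$. Inner automorphisms of $X$ act unipotently on $L(X)$. The \emph{isolator} of $D\le X$ is the subgroup of elements with a positive power in $D$. It equals $\log^{-1}L(D)$.

\begin{lem}\label{lem:powers}
Let $\Lambda$ be a torsion-free nilpotent minimax group of class at most $c$, let $R\le \Lambda$ be isolated, and let $n>1$ be coprime to $c!$.
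\begin{enumerate}
\item The $n$th powers form a finite-index subgroup $\Lambda^n$, and $R\cap\Lambda^n=R^n$.
\item We have $\bigcap_{p>c}R\Lambda^p=R$, where $p$ runs over primes. If $\Lambda$ is finitely generated, then also $\bigcap_kR\Lambda^{n^k}=R$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We use induction on $c$, the abelian case being clear. Let $Y=\langle x,y\rangle\le\Lambda$. The Hall--Petrescu formula gives
\[x^ny^n=(xy)^n\,u_2^{\binom n2}\cdots u_c^{\binom nc},\qquad u_i\in\gamma_i(Y).\]
Each exponent is divisible by $n$. So this is a product of $n$th powers in $\langle xy\rangle\gamma_2(Y)$, which has class at most $c-1$, and it is therefore an $n$th power. The quotient $\Lambda/\Lambda^n$ has finite exponent, so it is finite. The last equality holds because $R$ is isolated.

(2) Join $L(R)$ to $L(\Lambda)$ by a chain of subalgebras, each an ideal of codimension one in the next. Their preimages are isolated subgroups $R=R_0\triangleleft\dots\triangleleft R_r=\Lambda$, and each $R_i/R_{i-1}$ is a minimax subgroup of $\Q$. Suppose that $x\in R_i\setminus R_{i-1}$ and $x=ay^q$ with $a\in R$. Then $y\in R_i$, so the image of $x$ in $R_i/R_{i-1}$ is divisible by $q$. This happens for only finitely many primes $q$, and for only finitely many integers $q$ if $\Lambda$ is finitely generated.
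\end{proof}

\begin{lem}\label{lem:isolator}
Let $I$ be a nilpotent minimax group, and let $D$ be a subgroup with isolator $I$. If $D$ is closed in the profinite topology of $I$, then $|I:D|$ is finite.
\end{lem}
\begin{proof}
Successive normalizers give a finite chain $D=D_0\triangleleft\dots\triangleleft D_r=I$. The normalizer of a closed subgroup is closed, so each $D_{i+1}/D_i$ is residually finite. It is also a torsion minimax group, so it is finite.
\end{proof}

\subsection{Fitting subgroups and tame splittings}

Let $\cS$ be the class of finitely generated groups that have a torsion-free soluble minimax subgroup of finite index. It contains all virtually polycyclic groups. Let $H\in\cS$ and $F=\Fitt(H)$. Then $F$ is nilpotent with finite torsion subgroup, and $H/F$ is virtually abelian \cite[5.2.2]{LR}.

The group $H$ acts on $L(F)$ by conjugation. Let $H^0$ be the preimage of the identity component of the Zariski closure of its image. It has finite index and contains $F$. By the Lie--Kolchin theorem, $H^0$ is triangularizable on $L(F)\otimes\overline{\Q}$. We call the diagonal characters $\chi\colon H^0\to\overline{\Q}^{\times}$ the \emph{weights} of $H$. They are trivial on $F$.

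\begin{lem}\label{lem:roots}
If all eigenvalues of $g\in H$ on $L(F)$ are roots of unity, then a positive power of $g$ lies in $F$.
\end{lem}
\begin{proof}
Choose a torsion-free finite-index subgroup $H_1\le H^0$ that is normal in $H$ and satisfies $[H_1,H_1]\le F$. Let $W\triangleleft H$ be the common kernel of the weights on $H_1$. It contains a positive power of $g$. The upper central factors of $W\cap F$ are torsion-free abelian, and $W$ acts unitriangularly on their rational spans. So $W\cap F$ lies in a finite term of the upper central series of $W$. Since $W/(W\cap F)$ is abelian, $W$ is nilpotent, and hence $W\le F$.
\end{proof}

We call $E\le H$ \emph{tame} if all eigenvalues of elements of $E$ on $L(F)/L(E\cap F)$ are roots of unity.

\begin{lem}\label{lem:tame}
Virtually subnormal subgroups of $H$ are tame.
\end{lem}
\begin{proof}
Let $S=S_0\triangleleft\dots\triangleleft S_r=H$, where $S$ has finite index in $E$. Since $[S,S_{i+1}\cap F]\le S_i\cap F$, the group $S$ acts trivially on each $L(S_{i+1}\cap F)/L(S_i\cap F)$. So it acts unipotently on $L(F)/L(S\cap F)=L(F)/L(E\cap F)$. Every element of $E$ has a positive power in $S$.
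\end{proof}

\begin{lem}\label{lem:asc}
Let $P$ be virtually polycyclic, let $\varphi\colon P\to P$ be injective and not onto, and let $H=P*_\varphi=\langle P,t\mid txt^{-1}=\varphi(x),\ x\in P\rangle$. Then $H\in\cS$. The groups $X_k=\varphi^{-k}(\Fitt (P))$ decrease and stabilize at a finite-index subgroup $X$ of $\Fitt(P)$, and
\[\Fitt(H)=\bigcup_{k\ge0}t^{-k}Xt^k,\qquad \Fitt(H)\cap P=X.\]
In particular $L(\Fitt (H))=L(\Fitt (P))$, and tame subgroups of $P$ are tame in $H$.
\end{lem}
\begin{proof}
Take a fully invariant poly-$\Z$ subgroup $P_0$ of finite index in $P$. Then $\langle P_0,t\rangle$ has index at most $|P:P_0|$ in $H$. It is finitely generated, torsion-free, soluble and of finite rank, so it is minimax \cite[10.5.3]{LR}.

Each $X_k$ is nilpotent and normal in $P$. So $X_1\le X_0$, and the sequence decreases. As $\varphi^k(P)$ has finite index in $P$, the groups $X_k$ and $X_0$ have the same Hirsch length. Thus $\varphi^k$ embeds $X_0/X_k$ as a finite subgroup of $P/X_0$. Such subgroups have bounded order, so the sequence stabilizes, and $\varphi^{-1}(X)=X$.

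Put $F=\Fitt(H)$. The increasing union $\bigcup_k t^{-k}Xt^k$ is nilpotent and normal in $H$, so it lies in $F$. Conversely, $\varphi^k(F\cap P)\le F\cap P\le X_0$ for all $k$, so $F\cap P=X$. It remains to show that every element of $F$ has $t$-exponent zero. Otherwise $F$ contains an element $g=ut^j$ with $u\in P$ and $j>0$, and $gPg^{-1}$ is a proper subgroup of $P$. For $x\in P$ we have $gxg^{-1}x^{-1}\in F\cap P$, so $P=gPg^{-1}X$. Also $gXg^{-1}\le X$, and equality holds because $\langle g,X\rangle$ is finitely generated nilpotent. Hence $P=gPg^{-1}$, a contradiction.

The last statement follows because $X$ has finite index in $\Fitt(P)$ and in each $t^{-k}Xt^k$.
\end{proof}

We call a splitting of $G$ as a finite graph of groups \emph{tame} if
\begin{itemize}
\item the vertex groups lie in $\cS$;
\item each edge group is tame in both adjacent vertex groups; and
\item for each edge $e=[v,w]$, we have $G_e=G_v$ if and only if $G_e=G_w$.
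\end{itemize}

The non-ascending forms of the introduction are tame. Indeed, virtual subnormality is transitive, so it survives the collapses that make the graph reduced. The first two conditions then follow from Lemmas \ref{lem:tame} and \ref{lem:asc}. In a reduced graph only strictly ascending loops violate the third condition, and once one of them is absorbed, no remaining edge map into that vertex group is onto.

In Sections \ref{sec:rf} and \ref{sec:css} we work with an arbitrary tame splitting. We put $F_v=\Fitt(G_v)$ and $\ff_v=L(F_v)$. For $e=[v,w]$ we put $F_e=F_v\cap F_w$ and $\ff_e=L(F_e)$. We fix a bound $c$ for the nilpotency classes of the $F_v$.

\begin{lem}\label{lem:Fe}
The group $F_e$ has finite index in $G_e\cap F_v$.
\end{lem}
\begin{proof}
The groups $G_e\cap F_v$ and $G_e\cap F_w$ are nilpotent and normal in $G_e$, so their product is nilpotent. Thus each $g\in G_e\cap F_v$ acts unipotently on $L(G_e\cap F_w)$. By tameness and Lemma \ref{lem:roots}, a positive power of $g$ lies in $F_w$. So $(G_e\cap F_v)/F_e$ is a torsion subgroup of the finitely generated virtually abelian group $G_w/F_w$, and it is finite.
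\end{proof}

\section{Residual finiteness}\label{sec:rf}

Borrowing a word from \cite{HWW}, we call a compatible family $(\Lambda_v)$ \emph{primitive} if each $\Lambda_v$ is a torsion-free finite-index subgroup of $F_v$, and $\Lambda_e$ is isolated in $\Lambda_v$ whenever $e$ is incident to $v$. This section is devoted to the following general form of Theorem \ref{A}.

\begin{thm}\label{thm:rf}
A group with a tame splitting is residually finite if and only if there is a primitive family. In that case all the conclusions of Lemma \ref{lem:standard}(2) hold.
\end{thm}

The main step is to show that nothing is lost above the Fitting subgroups. The reason is that the weights single out a canonical lattice in the virtually abelian quotient of each vertex group, and tameness makes these lattices match along the edges.

\begin{prop}\label{prop:extend}
Let $(N_v)$ be a compatible family with $N_v$ of finite index in $F_v$. Then $G_v\to G_v/N_v$ is continuous when $G_v/N_v$ has its own profinite topology. Consequently, every subgroup of $G_v$ that contains $N_v$ is closed in $G_v$.
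\end{prop}
\begin{proof}
The finitely generated group $A_v=G_v/N_v$ is finite-by-(virtually abelian), hence virtually abelian. For $e=[v,w]$, the group $A_e=G_e/N_e$ embeds in both $A_v$ and $A_w$. Choose, equivariantly, free abelian finite-index normal subgroups $Z_v\triangleleft A_v$ inside $G_v^0/N_v$. Let $Z_e$ consist of the elements of $A_e$ lying in both $Z_v$ and $Z_w$. Then $V_e=Z_e\otimes\Q$ is a subspace of $V_v=Z_v\otimes\Q$ and of $V_w$.

There are finitely many orbits of vertices and each $G_v^0$ is finitely generated. So all weights take values in a single number field $K$. The quotient $\Omega$ of $K^\times$ by its roots of unity is free abelian, by Dirichlet's unit theorem and unique factorization of ideals. Each weight of $G_v$ induces a linear map $\chi\colon V_v\to\Omega\otimes\Q$, and by Lemma \ref{lem:roots} these maps have trivial common kernel. Define
\[Y_v=\{y\in V_v\mid \chi(y)\in\Omega\text{ for every weight $\chi$ of }G_v\}.\]
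This group contains $Z_v$ and embeds in a finite power of $\Omega$. It is therefore free abelian, and so it is a lattice in $V_v$. The definition is equivariant.

Restricted to $G_e\cap G_v^0\cap G_w^0$, the weights of $G_v$ are the characters occurring in $\ff_e\otimes\overline\Q$ together with those occurring in $(\ff_v/\ff_e)\otimes\overline\Q$. By tameness and Lemma \ref{lem:Fe}, the latter induce the zero map on $V_e$. The former do not depend on the end of $e$. Hence
\[Y_v\cap V_e=Y_w\cap V_e=:Y_e.\]

Let $m$ be so divisible that $mY_v\le Z_v$ and $mY_e\le Z_e$ for all $v$ and $e$. Since $Z_v\cap A_e\subseteq V_e$, we get
\[mY_v\cap A_e=mY_e=mY_w\cap A_e.\]
So the preimages of the groups $mY_v$ in the $G_v$ form a compatible family. They are open by Lemma \ref{lem:standard}(1). Every finite-index subgroup of $A_v$ contains such an $mY_v$, which proves continuity. The last statement holds because all subgroups of $A_v$ are separable.
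\end{proof}

For the converse direction we use that, in a residually finite group, the closure of a nilpotent or virtually soluble subgroup is again nilpotent or virtually soluble. Laws were used in this way by Shirvani \cite{Sh}, and commutativity plays the same role in \cite[Section 3]{LS}.

\begin{lem}\label{lem:closed}
Suppose that $G$ is residually finite, and let $e=[v,w]$. Then $F_e$ is closed in $F_v$.
\end{lem}
\begin{proof}
The closure of $F_w$ in $G_w$ is nilpotent and normal, so it equals $F_w$. Thus $F_e$ is closed in $D=G_e\cap F_v$, and it suffices to show that $D$ is closed in $F_v$.

Suppose that $x\in F_v\setminus D$ lies in the closure of $D$. Then $G_e\ne G_v$, and so $G_e\neq G_w$. Put $J=\langle G_e,x\rangle\le G_v$. The group $\langle J,G_w\rangle=J*_{G_e}G_w$ lies in the closure of $G_w$, so it is virtually soluble. This forces $|J:G_e|=|G_w:G_e|=2$.

Take $y\in G_w\setminus G_e$. The groups $D$ and $yDy^{-1}$ are nilpotent and normal in $G_e$, so their product has nilpotent closure. This closure contains $x$ and $yxy^{-1}$. But these two elements generate an infinite dihedral subgroup of $\langle J,G_w\rangle/G_e\cong\Z/2*\Z/2$, which is not nilpotent.
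\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rf}]
Suppose that $G$ is residually finite. For $e$ incident to $v$, let $I_{e,v}$ be the isolator of $F_e$ in $F_v$. By Lemmas \ref{lem:closed} and \ref{lem:isolator}, $F_e$ is closed and of finite index in $I_{e,v}$, so it is open there. As there are finitely many orbits of vertices and edges, some finite-index normal subgroup $G^*\triangleleft G$ satisfies $G^*\cap I_{e,v}\le F_e$ for all such pairs and meets the torsion subgroup of each $F_v$ trivially. Put $\Lambda_v=G^*\cap F_v$. Lemma \ref{lem:Fe} gives $F_e\le G_e\cap F_v\le I_{e,v}$, so
\[\Lambda_v\cap G_e=G^*\cap F_e=\Lambda_v\cap I_{e,v}.\]
The middle term does not depend on the end of $e$, and the last term is isolated in $\Lambda_v$. So $(\Lambda_v)$ is primitive.

Conversely, let $(\Lambda_v)$ be primitive. For each prime $p>c$, Lemma \ref{lem:powers}(1) shows that $(\Lambda_v^p)$ is a compatible family with $\Lambda_v^p$ of finite index in $F_v$. Let $E\le G_v$ be either trivial or an incident edge group. Each $E\Lambda_v^p$ is closed in $G_v$ by Proposition \ref{prop:extend}. We claim that these groups intersect in $E$. Let $x$ lie in all of them. After multiplying by an element of $E$, we may assume that $x\in\Lambda_v$. Then $x\in(E\cap\Lambda_v)\Lambda_v^p$ for all $p>c$. Since $E\cap\Lambda_v$ is isolated, Lemma \ref{lem:powers}(2) gives $x\in E$. Thus $E$ is closed in $G_v$, and Lemma \ref{lem:standard}(2) applies.
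\end{proof}

\begin{rem}\label{rem:gbs}
Let $G$ be a residually finite rank $n$ GBS group, and take a primitive family for a non-ascending form. Each $\Lambda_e$ is isolated and of full rank in $\Lambda_v$, so all the groups $\Lambda_v$ and $\Lambda_e$ coincide. If no loop was absorbed, this common group is a normal $\Z^n$ with virtually free quotient. If a loop was absorbed at $v$, then $\Lambda_v$ is not finitely generated, so no edge remains and $G$ is an ascending HNN extension of $\Z^n$. This is the dichotomy of \cite[Theorem 3.1]{LS}.
\end{rem}

\section{Cyclic subgroup separability}\label{sec:css}

A \emph{$p$-adic norm} on a finite-dimensional $\Q$-vector space $V$ is a real-valued function that is positive on nonzero vectors and satisfies
\[\|\lambda\xi\|=|\lambda|_p\|\xi\|,\qquad \|\xi+\eta\|\le\max(\|\xi\|,\|\eta\|).\]
It is bounded by a multiple of the $p$-adic maximum norm in any basis, so it extends continuously to a seminorm on $V\otimes\Q_p$. This seminorm is allowed to vanish on irrational vectors. A \emph{system of $p$-adic norms} is a $G$-equivariant choice of norms $\|\cdot\|_v$ on the $\ff_v$ such that $\|\cdot\|_v$ and $\|\cdot\|_w$ agree on $\ff_e$ for each $e=[v,w]$. We prove Theorem \ref{B} in the following form.

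\begin{thm}\label{thm:css}
A group with a tame splitting is cyclic subgroup separable if and only if it is residually finite and has a system of $p$-adic norms for every prime $p$.
\end{thm}

By Theorem \ref{thm:rf} we may assume that $G$ is residually finite and fix a primitive family $(\Lambda_v)$. As in \cite[Section 5]{LS}, we pass through a condition on orders in finite quotients:
\begin{itemize}
\item[$(\mathrm{O}_p)$] for every $v$, every $1\neq x\in\Lambda_v$ and every $s\ge1$, the order of $x$ in some finite quotient of $G$ is divisible by $p^s$.
\end{itemize}
Theorem \ref{thm:css} is the combination of the next three lemmas.

\begin{lem}
The group $G$ is cyclic subgroup separable if and only if $(\mathrm O_p)$ holds for all $p$.
\end{lem}
\begin{proof}
If $G$ is cyclic subgroup separable, then separating $x,\dots,x^{p^s-1}$ from $\langle x^{p^s}\rangle$ gives $(\mathrm O_p)$.

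For the converse we begin with an observation. Let $H\le G$ be closed, and let $\pi\colon H\to Q$ be a continuous homomorphism to a cyclic subgroup separable group with its profinite topology. If $g\in H$ and $\pi(g)$ has infinite order, then $\langle g\rangle$ is closed in $G$. Indeed, let $x$ be in its closure. Then $\pi(x)\in\langle\pi(g)\rangle$, so after multiplying by a power of $g$ we may assume that $\pi(x)=1$. For each $m\ge1$, the element $x$ lies in the closure of some coset $g^j\langle g^m\rangle$, and applying $\pi$ shows that $m$ divides $j$. So $x$ lies in every finite-index normal subgroup of $G$, and $x=1$.

Now assume $(\mathrm O_p)$ for all $p$. Finite subgroups are closed, so let $g$ have infinite order. If $g$ is hyperbolic, apply the observation to the virtually free quotient given by Theorem \ref{thm:rf}. Otherwise $g$ lies in some $G_v$, which is closed by the same theorem. If $g$ has infinite order in $G_v/\Lambda_v$, apply the observation and Proposition \ref{prop:extend}.

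In the remaining case we may replace $g$ by a power and assume that $g\in\Lambda_v$, since a finite union of cosets of a closed subgroup is closed. The isolator $R$ of $\langle g\rangle$ in $\Lambda_v$ is locally cyclic. It equals $\bigcap_{p>c}R\Lambda_v^p$, so it is closed by Proposition \ref{prop:extend}. Hence, if $x$ lies in the closure of $\langle g\rangle$, then $\langle g,x\rangle=\langle y\rangle$ for some $y\in\Lambda_v$. By the conditions $(\mathrm O_p)$, every finite-index subgroup of $\langle y\rangle$ is open, and so closed, in $\langle y\rangle$. Therefore $x\in\langle g\rangle$.
\end{proof}

\begin{lem}
If there is a system of $p$-adic norms, then $(\mathrm O_p)$ holds.
\end{lem}
\begin{proof}
The null space of the seminorm on $\ff_v\otimes\Q_p$ is $F_v$-invariant. It is an ideal, because $\ad(\log x)$ is a polynomial in $\Ad(x)$ for $x\in F_v$. The quotient is a finite-dimensional normed $\Q_p$-space, on which the bracket is bounded. So $\|[\xi,\eta]\|_v\le C\|\xi\|_v\|\eta\|_v$ for some constant $C$. It follows that small balls about $0$ are subgroups under $*$. For small $\varepsilon>0$ we therefore obtain a compatible family
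\[N_v=\{x\in\Lambda_v\mid\|\log x\|_v\le\varepsilon\}.\]

For $1\ne x\in\Lambda_v$ we have $N_v\cap\langle x\rangle=\langle x^{p^r}\rangle$, where $r\to\infty$ as $\varepsilon\to0$. Since $G_v$ is finitely generated and $G_v/\Lambda_v$ is finitely presented, $\Lambda_v$ is generated by finitely many $G_v$-conjugacy classes. So the nilpotent minimax group $\Lambda_v/N_v$ is generated by elements of bounded order, and it is finite. By Proposition \ref{prop:extend}, $N_v$ is closed in $G_v$. Thus $\langle x^{p^r}\rangle$ is closed, and hence open, in $\langle x\rangle$. This gives $(\mathrm O_p)$.
\end{proof}

\begin{lem}
If $(\mathrm O_p)$ holds, then there is a system of $p$-adic norms.
\end{lem}
\begin{proof}
The closure of $\Lambda_v$ in the profinite completion $\widehat G$ is nilpotent. Let $S_v$ be its Sylow pro-$p$ subgroup, and define $S_e\le S_v\cap S_w$ from $\Lambda_e$ in the same way. The group $S_v$ is a nilpotent pro-$p$ group of finite rank. So it has a finite-dimensional $\Q_p$-Lie algebra $\pp_v$, and $\log\colon S_v\to(\pp_v,*)$ has finite kernel and compact open image (see \cite{DDMS} for background). Likewise $S_e$ has a Lie algebra $\pp_e$, contained in $\pp_v$ and in $\pp_w$.

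Taking $p$-parts in $\widehat G$ gives homomorphisms $\Lambda_v\to S_v$. They induce equivariant $\Q$-linear maps $\ff_v\to\pp_v$, and the two ends of an edge induce the same map $\ff_e\to\pp_e$. By $(\mathrm O_p)$ these maps are injective. It therefore suffices to find equivariant $\Z_p$-lattices $M_v\subset\pp_v$ with $M_v\cap\pp_e=M_w\cap\pp_e$, and to pull back the norms with these unit balls.

Let $U\triangleleft\widehat G$ be open and put $M_v=\log(U\cap S_v)$. The group $S_e$ is open in $\{x\in S_v\mid\log x\in\pp_e\}$. So, if $U$ is small enough,
\[M_v\cap\pp_e=\log(U\cap S_e)=M_w\cap\pp_e.\]
For any given $j$ we can also arrange that $M_v\subseteq p^j\log S_v$ for all $v$. It remains to show that $M_v$ equals its $\Z_p$-span $M$ when $j$ is large.

The lattice $M$ is $S_v$-invariant. For $a\in S_v$, the finite series $\ad(\log a)=\log\Ad(a)$ shows that $[\log a,M]\subseteq\frac1{c!}M$. Hence $[M,M]\subseteq\frac{p^j}{c!}M$. If $j$ is large in terms of $c$, the Baker--Campbell--Hausdorff formula gives
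\begin{equation}\label{eq:bch}
\xi*\eta\equiv\xi+\eta\pmod{p^{i+1}M}\qquad(\xi\in M,\ \eta\in p^iM,\ i\geq0).
\end{equation}
Now $M_v$ is a group under $*$, so by \eqref{eq:bch} it maps onto $M/pM$. Its subset $p^iM_v$ then maps onto $p^iM/p^{i+1}M$. Induction on $i$, using \eqref{eq:bch}, shows that $M_v$ maps onto every $M/p^iM$. Since $M_v$ is compact, $M_v=M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
If $\varphi$ is onto, then $P*_\varphi$ is virtually polycyclic and $f(0)=\pm1$, so both conditions hold. Otherwise we use the notation of Lemma \ref{lem:asc}, and regard $H$ as a graph of groups with one vertex and no edges. By Theorems \ref{thm:rf} and \ref{thm:css}, $H$ is cyclic subgroup separable if and only if $L(X)$ has an $H$-invariant $p$-adic norm for each $p$. The $\Z$-span $Y$ of $\log X$ is a lattice with $\varphi(Y)\subseteq Y$, which also shows that $f\in\Z[x]$.

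Suppose that an irreducible factor $f_1$ of $f$ is a power of $x$ modulo $p$. Take $0\neq\xi\in\ker f_1(\varphi)$. Then $\varphi^k(\xi)\to0$ $p$-adically, so no $p$-adic norm is $\varphi$-invariant.

Conversely, suppose that there is no such factor. Let $M=\bigcup_k\varphi^{-k}(\Z_{(p)}Y)$, where $\Z_{(p)}$ is the localization of $\Z$ at $p$. This is the $\Z_{(p)}$-span of $\log\Fitt(H)$, so it is $H$-invariant. The subspace $W=\bigcap_jp^jM$ is $\varphi$-invariant, and $\varphi^k\to0$ $p$-adically on it. So the characteristic polynomial of $\varphi|_W$ is a power of $x$ modulo $p$, which forces $W=0$. Hence $M$ is the unit ball of an invariant $p$-adic norm.
\end{proof}

\section{Decidability}\label{sec:alg}

In this section we prove Theorem \ref{D}. Vertices and edges now belong to the finite graph. We use the following known results.
\begin{itemize}
\item In a virtually polycyclic group one can decide membership in subgroups, and compute their presentations, indices, intersections and normalizers, as well as the Fitting subgroup and the largest finite normal subgroup \cite{BCRS}. In particular one can compute isolators in finitely generated nilpotent groups, by repeatedly adjoining to $D$ the torsion of $N(D)/D$.
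\item The Lie algebra of a finitely generated nilpotent group and the map $\log$ are computable \cite{GS}.
\item The first-order theory of the valued field $\Q_p$ is decidable, uniformly in $p$. The elements of $\Q_p$ that are algebraic over $\Q$ form an elementary substructure. These results are due to Ax--Kochen and Ershov; see \cite{PR}.
\end{itemize}

We can thus compute a non-ascending form. If a loop was absorbed at $v$, write $G_v=P_v*_{\varphi_v}$ with stable letter $t_v$, and compute the group $X_v$ of Lemma \ref{lem:asc}. (The sequence there is constant as soon as two consecutive terms agree.) At the other vertices put $P_v=G_v$, $X_v=F_v$, $t_v=1$ and $\varphi_v=\mathrm{id}$. In both cases $F_v=\bigcup_kt_v^{-k}X_vt_v^k$. The group $F_e$ is the intersection of the preimages in $G_e$ of the groups $X_v$ at its two ends, so it is computable.

Fix an end $v$ of an edge $e$, and drop the subscript $v$. Let $I$ be the isolator of $F_e$ in $F$, and put $I_k=I\cap t^{-k}Xt^k$. The group $t^kI_kt^{-k}$ is the isolator of $\varphi^k(F_e)$ in $X$, so it is computable and $|I_k:F_e|$ is finite.

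\begin{lem}\label{lem:stop}
Given $k$, one can decide whether $I_k=I$.
\end{lem}
\begin{proof}
Since $\varphi$ permutes the torsion elements of $X$, the groups $X$ and $F$ have the same torsion subgroup, and we may factor it out. Let $h$ be the Hirsch length of $X$, and put $d=|X:\varphi(X)|$ and $N=d^{hc^2}$. We claim that $I_k=I$ if and only if $I_k=I_{k+N}$, which is decidable.

Let $\Gamma$ be the subgroup of the Mal'cev completion generated by the $d$th roots of the elements of $X$. The abelian group $\gamma_i(\Gamma)/\gamma_i(X)\gamma_{i+1}(\Gamma)$ has exponent dividing $d^i$ and rank at most $h$. So $|\Gamma:X|\le N$. The map $\varphi$ induces a self-map of the set $\Gamma/X$ fixing the trivial coset. Hence, if $y\in\Gamma$ and $\varphi^j(y)\in X$ for some $j$, then $\varphi^N(y)\in X$.

Suppose that $I_k\ne I$. Take the least $j>k$ with $I_j\neq I_k$, and let $x\in I_j\setminus I_k$. In a nilpotent group, a subgroup of index $d$ contains all $d$th powers. So $x^d\in I_{j-1}=I_k$, and $y=t^kxt^{-k}$ lies in $\Gamma$. It follows that $\varphi^N(y)\in X$, that is, $x\in I_{k+N}$.
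\end{proof}

We approximate primitivity as follows. A \emph{level $k$ solution} consists of torsion-free finite-index subgroups $\Lambda_v\le F_v$, normal in $G_v$, such that the two ends of each edge $e$ cut out the same subgroup of $F_e$, and $\Lambda_v\cap I_k\le F_e$ at each end. A primitive family is a solution at every level. Conversely, if $I_k=I$ at every end of every edge, then a level $k$ solution is primitive, as in the proof of Theorem \ref{thm:rf}.

\begin{lem}\label{lem:level}
Given $k$, one can decide whether a level $k$ solution exists.
\end{lem}
\begin{proof}
The formulas $B_v=\Lambda_v\cap X_v$ and $\Lambda_v=\bigcup_jt_v^{-j}B_vt_v^j$ match level $k$ solutions with choices of finite-index subgroups $B_v\le X_v$ such that:
\begin{enumerate}[label=(\alph*)]
\item $B_v$ is normal in $P_v$, satisfies $\varphi_v^{-1}(B_v)=B_v$, and meets the torsion subgroup of $X_v$ trivially;
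\item the groups $B_v$ at the two ends of each edge $e$ have the same preimage in $F_e$;
\item $B_v\cap t_v^kI_kt_v^{-k}\le\varphi_v^k(F_e)$ at each end of each edge.
\end{enumerate}
Here $|F_v:\Lambda_v|=|X_v:B_v|$, because $\varphi_v$ induces a bijection of $X_v/B_v$.

The profinite completion of a finitely generated nilpotent group $X$ is the product of its pro-$p$ completions $\widehat X_p$. So a finite-index subgroup of $X$ amounts to an open subgroup of each $\widehat X_p$, equal to $\widehat X_p$ for almost all $p$. Preimages and inclusions of finite-index subgroups can be checked one prime at a time. Thus (a)--(c) split into independent problems, one for each $p$. If $p$ divides neither the order of a torsion subgroup of some $X_v$ nor one of the indices $|I_k:F_e|$, then the whole pro-$p$ completions solve the problem at $p$. This leaves a computable finite set of primes.

We express the problem at $p$ as a sentence about $\Q_p$, parametrizing subgroups in the manner of Grunewald, Segal and Smith \cite{GSS}. For each finitely generated nilpotent group $X$ in (a)--(c), find a finite quotient in which its torsion subgroup embeds, and let $Q$ be the Sylow $p$-subgroup of that quotient. Then $\widehat X_p$ is the closure of the image of $X$ in $(L(X)\otimes\Q_p,*)\times Q$. In this product, multiplication and the power map $(x,z)\mapsto x^z$ with $z\in\Z_p$ are given by explicit first-order formulas.

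Let $x_1,\dots,x_r$ be a polycyclic generating sequence of $X$. Then
\[\widehat X_p=\{x_1^{z_1}\cdots x_r^{z_r}\mid z_i\in\Z_p\}.\]
A homomorphism $\psi$ sends such a product to $\psi(x_1)^{z_1}\cdots\psi(x_r)^{z_r}$, so the maps in (a)--(c) are definable. For normality it is enough to use generators of $P_v$. Intersecting with the polycyclic series shows that every closed subgroup of $\widehat X_p$ has the form $\{y_1^{z_1}\cdots y_r^{z_r}\mid z_i\in\Z_p\}$ for some $y_1,\dots,y_r\in\widehat X_p$. That such a set is an open subgroup is a first-order condition on the $y_i$. So we may quantify over open subgroups, and the problem at $p$ is decidable.
\end{proof}

\begin{lem}\label{lem:norms}
One can decide whether there is a system of $p$-adic norms for every $p$.
\end{lem}
\begin{proof}
Choose bases of the $\ff_v$ and $\ff_e$. For $p$ outside a computable finite set, the $p$-adic maximum norms are preserved by the generators of the $G_v$ and by the inclusions $\ff_e\to\ff_v$. So it suffices to treat one prime $p$.

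Consider the collections of $G_v$-invariant open $\Z_p$-submodules $M_v\subseteq\ff_v\otimes\Q_p$ for which the two ends of each edge cut out the same submodule of $\ff_e\otimes\Q_p$. Call the largest subspace contained in $M_v$ its null space. Passing between seminorms and unit balls, we see that a system of $p$-adic norms exists if and only if, for some collection, no null space contains a nonzero rational vector. The intersection of two collections is again one. Hence a single collection attains the smallest possible null space $W_v$ at every $v$, and we must decide whether $W_v\cap\ff_v=0$ for all $v$.

Every open submodule of $\Q_p^n$ has the form $\{\xi\mid C\xi\in\Z_p^n\}$ for a square matrix $C$. So we may quantify over collections, and $W_v$ is defined by an explicit formula without parameters. The entries of its reduced echelon basis are then definable, and hence algebraic over $\Q$. Enumerate the matrices over fields $\Q(\theta)$, where $\theta\in\Q_p$ is specified by its minimal polynomial and a ball containing no other root. Test each matrix with the decision procedure for $\Q_p$ until a basis of $W_v$ is found. Linear algebra over $\Q(\theta)$ and $\Q$ now computes $W_v\cap\ff_v$.
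\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
For $k=0,1,2,\dots$, apply Lemmas \ref{lem:stop} and \ref{lem:level}. If there is no level $k$ solution, report that $G$ is not residually finite. If there is one, and $I_k=I$ at every end of every edge, report that $G$ is residually finite. Both answers are correct by Theorem \ref{thm:rf}.

If all the indices $|I:F_e|$ are finite, then $I_k=I$ for large $k$ and the procedure stops. Suppose that $|I:F_e|$ is infinite at some end $v$. By Lemma \ref{lem:isolator}, some $x\in I\setminus F_e$ lies in $F_e\Lambda$ for every finite-index normal subgroup $\Lambda$ of $F_v$. Once $x\in I_k$, no such $\Lambda$ satisfies $\Lambda\cap I_k\le F_e$, so again the procedure stops.

Cyclic subgroup separability is now decidable by Theorem \ref{thm:css} and Lemma \ref{lem:norms}.
\end{proof}

\section{Examples and arbitrary edge groups}\label{sec:ex}

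We begin with two phenomena that do not occur for rank $n$ GBS groups. First, a strictly ascending loop can coexist with other edges in a reduced splitting of a residually finite group.

\begin{exmp}
Let $a=(1,0)\in\Z^2$ and $G=(\Z^2*_\varphi)*_{\langle a\rangle}(\langle a\rangle\times\Z)$. If $\varphi=\left(\begin{smallmatrix}1&2\\2&2\end{smallmatrix}\right)$, then $\det\varphi=-2$ and $\varphi(a)\equiv a\pmod2$, so every $\varphi^k(a)$ is a primitive vector. The Fitting subgroups themselves form a primitive family, and $G$ is residually finite. If $\varphi=\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$, then $\Fitt(\Z^2*_\varphi)=\Z[1/2]^2$. Here $\langle a\rangle$ has infinite index in its isolator, and $G$ is not residually finite.
\end{exmp}

Second, a residually finite group can fail to be cyclic subgroup separable even when there are no ascending loops.

\begin{exmp}\label{ex:heis}
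Let $\Gamma=\langle x,y\rangle$ be the integral Heisenberg group, let $z=[x,y]$, and put
\[H=\langle\Gamma,t_1,t_2,t_3\mid t_1xt_1^{-1}=y,\ t_2xt_2^{-1}=xy,\ t_3xt_3^{-1}=z\rangle.\]
The edge groups are isolated in $\Gamma$, so $H$ is residually finite. In a finite quotient, $x$, $y$, $xy$ and $z$ have a common order $m$. The identity $(xy)^m=x^my^mz^{-\binom m2}$ shows that $m$ divides $\binom m2$, so $m$ is odd. Hence $\langle x^2\rangle$ is not separable.
\end{exmp}

Finally we drop the hypothesis on the edge groups. Let $n\ge2$ and $A\in\GL(n,\Z)$, and put $P_A=\Z^n\rtimes_A\langle t\rangle$. Let $a$ be the first basis vector of $\Z^n$, and let $U_1,\dots,U_r$ generate $\SL(n,\Z)$. With $H$ as in Example \ref{ex:heis}, define
\begin{align*}
G_A&=\langle P_A,s,u_1,\dots,u_r\mid sts^{-1}=a,\ u_ibu_i^{-1}=U_ib\ \ (b\in\Z^n,\ 1\le i\le r)\rangle,\\
\widetilde G_A&=G_A*_{a=x}H.
\end{align*}
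Both are finite graphs of poly-$\Z$ groups. Every edge inclusion is subnormal, with the possible exception of $\langle t\rangle\le P_A$.

\begin{thm}\label{thm:wild}
The group $G_A$ is residually finite if and only if $A^m\equiv I\pmod m$ for some $m>1$. The group $\widetilde G_A$ is residually finite if and only if this holds for some odd $m>1$.
\end{thm}
\begin{proof}
Consider a finite quotient of either group in which $a$ survives. Its kernel meets $\Z^n$ in an $\SL(n,\Z)$-invariant subgroup, which is $m\Z^n$ for some $m>1$. Then $a$, and hence $t$, has order $m$ in the quotient. So $A^m\equiv I\pmod m$. In the case of $\widetilde G_A$, Example \ref{ex:heis} shows that $m$ is odd.

Conversely, suppose that $A^m\equiv I\pmod m$ with $m>1$, and let $q=m^k$. The binomial theorem and induction on $k$ give $A^q\equiv I\pmod q$. So $K_q=q\Z^n\rtimes\langle t^q\rangle$ is normal in $P_A$. It meets $\Z^n$ in $q\Z^n$, and it meets $\langle t\rangle$ and $\langle a\rangle$ in their subgroups of index $q$. It therefore defines a compatible family for $G_A$. Moreover $\bigcap_kEK_{m^k}=E$ for $E=1$, $\Z^n$, $\langle t\rangle$ and $\langle a\rangle$. By Lemma \ref{lem:standard}, $G_A$ is residually finite.

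If $m$ is odd, use $\Gamma^q$ at the second vertex of $\widetilde G_A$. By Lemma \ref{lem:powers}, it meets each cyclic edge group in the subgroup of index $q$, and the corresponding intersections again equal the edge groups and the trivial group. So Lemma \ref{lem:standard} applies to $\widetilde G_A$ too.
\end{proof}

\begin{exmp}
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Then $A^{12}\equiv I\pmod{12}$, so $G_A$ is residually finite. However, a finite-index subgroup of $\Fitt(P_A)=\Z^2$ meets $\langle t\rangle$ trivially and $\langle a\rangle$ nontrivially. So the conclusion of Theorem \ref{A} fails for $G_A$.

One cannot repair the theorem by taking $\Lambda_v$ of finite index in $G_v$ instead of $\Fitt(G_v)$. The vertex groups of $\widetilde G_A$ are torsion-free and its edge groups are isolated in them, yet $\widetilde G_A$ is not residually finite. To see this we use a least prime argument, as in Higman \cite{Hi}. Suppose that $A^m\equiv I\pmod m$ with $m>1$ odd, and let $p$ be the least prime factor of $m$. The order of $A$ modulo $p$ divides both $m$ and $p(p-1)(p+1)$. All prime factors of $p\pm1$ are less than $p$, so this order is a power of $p$. Then $A$ is unipotent modulo $p$, contradicting $\det(A-I)=-1$.

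By contrast, $B=\left(\begin{smallmatrix}1&3\\3&10\end{smallmatrix}\right)$ is the identity modulo $3$, so $\widetilde G_B$ is residually finite.
\end{exmp}

\end{document}
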